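\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation on closed sets]{Approximation on closed sets by global solutions to the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain analogues of the approximation theorems of Arakelyan and Carleman for the equation
\[
{\rm div}\,(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,
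\]
in an arbitrary domain $\Om\subseteq\R^n$, $n\ge 2$. Let $\Om^*$ be the one-point compactification of $\Om$, and let $E$ be a relatively closed subset of $\Om$ such that $\Om^*\setminus E$ is connected. We show that every solution defined near $E$ is a uniform limit on $E$ of solutions in $\Om$ if and only if $\Om^*\setminus E$ is locally connected.

For functions that are continuous on $E$ and solve the equation in its interior, the criterion consists of the same topological condition together with a stability condition in $W^{1,p}$, which is void for $p>n$. If $E$ has no interior, then these two conditions also characterize approximation within an arbitrary positive continuous error function.
\end{abstract}

\maketitle

\section{Introduction}

We characterize the closed sets on which solutions to the equation
\begin{equation}\label{pL}
\Delta_p u={\rm div}\,(|\nabla u|^{p-2}\nabla u)=0
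\end{equation}
can be approximated uniformly by solutions defined in the whole of a given domain $\Om\subseteq\R^n$. Here $n\ge2$ and $1<p<\infty$. The set $E$ on which we approximate is only assumed to be closed relative to $\Om$. It may be unbounded or approach $\partial\Om$, and the functions involved may grow arbitrarily fast.

Let $\Om^*$ denote the one-point compactification of $\Om$. By the comparison principle, a sequence of solutions in $\Om$ that converges uniformly on $E$ still converges uniformly when the relatively compact components of $\Om\setminus E$ are added to $E$. We therefore work with sets that have no such components, that is, with sets for which $\Om^*\setminus E$ is connected.

In Sec.~\ref{main}, we prove that all solutions of \eqref{pL} defined \textit{near} such a set $E$ can be approximated if and only if $\Om^*\setminus E$ is locally connected (Theorem \ref{near}). All functions that are \textit{continuous} on $E$ and solve \eqref{pL} in its interior can be approximated if and only if, in addition, $E$ is $p$-stable in the sense of Definition \ref{stable} (Theorem \ref{arak}). For $p>n$ every set is $p$-stable, so that the answer is purely topological. We also determine when every continuous function on $E$ admits \textit{tangential} approximation, with an arbitrarily prescribed error function (Theorem \ref{carl}).

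For holomorphic functions, results of this type are due to Carleman \cite{Ca} and Arakelyan \cite{Ar}. For $p=2$, the sufficiency of the topological conditions was proved by Gauthier, Goldstein and Ow \cite{GGO1, GGO2}, and complete characterizations were found by Gardiner \cite{Ga1} and by Gardiner and Goldstein \cite{GG}; see \cite{Ga2}. The role of stability goes back to Keldysh \cite{Ke} and Deny \cite{De}. For its nonlinear theory we refer to \cite[Chapter 11]{AH} and \cite{HK}.

For $p\ne2$, Runge's theorem for \textit{compact} sets and entire solutions was established recently in the preprint \cite{R}, along with interpolation on discrete sets. It is stated below as Theorem \ref{runge}, and our constructions depend on it. That theorem gives no information on the approximant outside the compact set. In the linear theory one passes to closed sets by adding up infinitely many corrections, each obtained by expanding a potential, and this is not possible for \eqref{pL}. We know of no earlier characterization for noncompact sets when $p\neq 2$.

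Our substitute for superposition is developed in Sec.~\ref{closed}. We first confine the set where the equation fails to a locally finite family of disjoint balls. These balls are then pushed to infinity, as in Runge's classical method of moving poles. Each move is carried out by an energy estimate on a fixed spherical shell, and the comparison principle extends the resulting bound to the rest of the domain.

Supersolutions enter the proofs of necessity, as they do in \cite{Ga1}, and for this reason we allow a locally bounded right-hand side in Sec.~\ref{closed}. The necessity of stability rests on the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}. We use neither unique continuation nor the strong comparison principle.

\section{$p$-harmonic functions}\label{prelim}

Throughout, $\Om\subseteq\R^n$ is a connected open set, $n\ge2$, $1<p<\infty$, and $p'=p/(p-1)$. For a relatively closed set $E\subseteq\Om$, we write $E^\circ$ for its interior and $\partial E$ for its boundary in $\Om$.

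Sobolev functions are identified with their quasicontinuous representatives, and ``q.e.'' means outside a set of zero $p$-capacity. Quasi-every point is a Lebesgue point of such a function (see \cite[Sec.~6.2]{AH}). A function in $W^{1,p}(\R^n)$ belongs to $W^{1,p}_0(G)$ if and only if it vanishes q.e.\ outside the open set $G$ (see \cite[Theorem 4.5]{HKM}). Functions in $W^{1,p}_0(G)$ are extended by zero.

We set $a(\xi)=|\xi|^{p-2}\xi$ and
\[
\EE(\xi,\zeta)=[a(\xi+\zeta)-a(\xi)]\cdot\zeta\ \ge0 .
\]
By Young's inequality,
\begin{equation}\label{coer}
\EE(\xi,\zeta)\ge c\,|\zeta|^p-C\,|\xi|^p .
\end{equation}
The function $t\mapsto \EE(\xi,t\zeta)/t$ is positive and increasing for $t>0$ when $\zeta\ne0$. Hence for all $M,\eta>0$ there is $c(M,\eta)>0$ such that
\begin{equation}\label{mono}
\EE(\xi,\zeta)\ge c(M,\eta)\,|\zeta|\qquad\text{if } |\xi|\le M,\ |\zeta|\ge\eta .
\end{equation}
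In particular, if $X$ is a fixed measurable vector field on a bounded set and $\int\EE(X,Z_k)\,dx\to0$, then $Z_k\to0$ in measure.

Let $G$ be open and $f\in L^\infty_{\loc}(G)$. A function $u\in W^{1,p}_{\loc}(G)$ is a solution of
\begin{equation}\label{eq}
-\Delta_pu=f
\end{equation}
in $G$ if $\int a(\nabla u)\cdot\nabla\varphi\,dx=\int f\varphi\,dx$ for all $\varphi\in C_0^\infty(G)$. When $f=0$, solutions are called $p$-harmonic. The usual comparison principle and Harnack's inequality (see \cite{HKM}) will be used freely, along with the following results.

\begin{proposition}[\cite{DiB, To}]\label{compact}
Solutions of \eqref{eq} belong to $C^1(G)$. Every locally uniformly bounded sequence of solutions has a subsequence that converges in $C^1_{\loc}(G)$ to a solution.
\end{proposition}

\begin{proposition}\label{sup}
Let $B=B(x,\rho)$, $f\in L^\infty(B)$, and $\lambda\in\R$. Suppose that $h\in W^{1,p}(B)$ solves \eqref{eq} in $G\cap B$, and that $h\le \lambda$ q.e.\ in $B\setminus G$. Then, a.e.\ in $B(x,\rho/2)$,
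\begin{equation}\label{supest}
h\le \lambda+C\rho^{-n}\int_B(h-\lambda)_+\,dy+C\rho^{p'}\|f\|_{L^\infty(B)}^{\frac1{p-1}},
\end{equation}
where $C=C(n,p)$.
\end{proposition}

This is De Giorgi's local bound (see \cite[Chapter 7]{Giu}). It applies because $\eta^p(h-k)_+\in W^{1,p}_0(G\cap B)$ is an admissible test function for all $k\ge \lambda$ and all nonnegative $\eta\in C_0^\infty(B)$.

In the next form of the comparison principle, $u$ need not have finite energy.

\begin{lemma}\label{comp}
Let $G$ be bounded, $f\in L^\infty(G)$, and $g\in W^{1,p}(G)$. Let $u$ and $h$ be solutions of \eqref{eq} in $G$ with $h-g\in W^{1,p}_0(G)$. If $|g-u|\le\ep$ a.e.\ in $G$, then $|h-u|\le\ep$ in $G$.
\end{lemma}

\begin{proof}
Exhaust $G$ by open sets $G_i\Subset G$, and let $h_i\in g+W^{1,p}_0(G_i)$ solve \eqref{eq} in $G_i$. Since $u\in W^{1,p}(G_i)$, the usual comparison principle gives $|h_i-u|\le\ep$. The union of the spaces $W^{1,p}_0(G_i)$ is dense in $W^{1,p}_0(G)$. Hence $\{h_i\}$ is a minimizing sequence for the variational problem solved by $h$, and $h_i\to h$ in $L^p(G)$.
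\end{proof}

Finally, we state the part of the Runge theorem of \cite{R} that is needed here.

\begin{theorem}[{\cite[Theorem A]{R}}]\label{runge}
Let $K\subset\R^n$ be a compact set with connected complement, and let $u$ be $p$-harmonic in a neighborhood of $K$. Then $u$ is the uniform limit on $K$ of functions that are $p$-harmonic in $\R^n$.
\end{theorem}

\section{Quasilinear equations with locally bounded data on closed sets}\label{closed}

In this section, we give sufficient conditions for approximating solutions of \eqref{eq} on a relatively closed set $E\subseteq\Om$.

A set is called \textit{$\Om$-bounded} if its closure is a compact subset of $\Om$, and \textit{$\Om$-unbounded} otherwise. For a compact set $K\subset\Om$, we denote by $\PP(K)$ the union of all $\Om$-bounded components of $\Om\setminus(E\cup K)$.

\begin{definition}\label{arakset}
The set $E$ is full if $\Om\setminus E$ has no $\Om$-bounded component. It is an Arakelyan set if it is full and $\PP(K)$ is $\Om$-bounded for every compact set $K\subset\Om$.
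\end{definition}

As is well known, $E$ is full if and only if $\Om^*\setminus E$ is connected, and it is an Arakelyan set if and only if $\Om^*\setminus E$ is connected and locally connected (see \cite{Ga2}).

The union of a compact set with the $\Om$-bounded components of its complement is compact and full. It follows that every full compact set is an Arakelyan set, and that $\Om$ can be exhausted by full compact sets with smooth boundary. It also follows that every full compact set has arbitrarily small full neighborhoods which are finite unions of closed dyadic cubes.

\begin{definition}\label{stable}
The set $E$ is $p$-stable if every $\varphi\in W^{1,p}(\R^n)$ that has compact support in $\Om$ and vanishes a.e.\ outside $E$ vanishes q.e.\ on $\partial E$.
\end{definition}

Multiplying by cutoff functions, we see that a $p$-stable set has the following property for all open $U\subseteq\Om$ and all $\varphi\in W^{1,p}_{\loc}(U)$:
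\begin{equation}\label{locstab}
\varphi=0\ \text{ a.e.\ in } U\setminus E\quad\Longrightarrow\quad\varphi=0\ \text{ q.e.\ in } U\setminus E^\circ .
\end{equation}

For $p>n$, every $E$ is $p$-stable, since Sobolev functions are continuous. For any $p$, the Lebesgue point property shows that $E$ is $p$-stable if $\Om\setminus E$ has positive upper density at each point of $\partial E$. This covers sets of measure zero, sets with smooth boundary, and locally finite unions of closed dyadic cubes. In general, $p$-stability means that $\Om\setminus E$ is $p$-thick, in the sense of Wiener's criterion, at q.e.\ point of $\partial E$ (see \cite[Sec.~11.4]{AH}). We do not need this description.

We begin by showing that a ball on which the equation fails can be moved, with a uniformly small change of the solution elsewhere.

\begin{lemma}\label{step}
Let $G$ be open, $0<r<R$, and $\overline B(x_0,R)\subset G$. Suppose that $f\in L^\infty_{\loc}(G)$ vanishes in $B(x_0,R)$, and that $u$ solves \eqref{eq} in $G\setminus\overline B(x_0,r)$. Let $b$ be a closed ball contained in $B(x_0,R)\setminus \overline B(x_0,r)$. Then for every $\ep>0$ there is a solution $v$ of \eqref{eq} in $G\setminus b$ such that
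\[
|v-u|\le\ep\qquad\text{in } G\setminus B(x_0,R).
\]
\end{lemma}

\begin{proof}
We may assume that $x_0=0$. Write $b=\overline B(y,s)$, $t=|y|$ and $\tau=s/8$, and set
\[
S=\{t-\tau<|x|<t+\tau\},\qquad K=\{t-2\tau\le|x|\le t+2\tau\}\setminus B(y,s/2).
\]
The complement of $K$ is connected, and $u$ is $p$-harmonic near $K$. By Theorem \ref{runge}, there are entire $p$-harmonic functions $v_k$ that converge to $u$ uniformly on $K$. By Proposition \ref{compact}, they converge in $C^1$ on the closure of $S'=S\setminus B(y,3s/4)$.

Choose $\chi\in C_0^\infty(B(0,t+\tau))$ with $0\le\chi\le1$ and $\chi=1$ on $\overline B(0,t-\tau)$. Then
\[
g_k=\chi v_k+(1-\chi)u
\]
belongs to $C^1(G)$, and $g_k\to u$ in $C^1(\overline{S'})$. Let $D$ be a smooth open set with $\overline B(0,R)\subset D\Subset G$. Let $h\in g_k+W^{1,p}_0(D\setminus b)$ solve \eqref{eq} in $D\setminus b$, and put $e=h-g_k$. The function $h$ is continuous on $\overline D$.

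We test the equations for $h$, $v_k$ and $u$ with $e$, $\chi e$ and $(1-\chi)e$, respectively. Since $f\chi=0$, this gives
\begin{align*}
\int_D\EE(\nabla g_k,\nabla e)\,dx&=\int_D[a(\nabla v_k)-a(\nabla g_k)]\cdot\nabla(\chi e)\,dx\\
&\quad+\int_D[a(\nabla u)-a(\nabla g_k)]\cdot\nabla((1-\chi)e)\,dx .
\end{align*}
Both integrands on the right vanish a.e.\ outside $S\setminus b$. The shell $S$ is connected and $e=0$ on $S\cap b$, so that $\|e\|_{L^1(S)}\le C\|\nabla e\|_{L^1(S)}$. Hence
\[
\int_{S\setminus b}\EE(\nabla g_k,\nabla e)\,dx\le\delta_k\int_S|\nabla e|\,dx,
\]
where $\delta_k\to0$ and $\delta_k$ does not depend on $D$.

Let $M$ be a common bound for $|\nabla g_k|$ on $S'$, and let $\eta>0$. By \eqref{mono}, the left-hand side is at least $c(M,\eta)(\|\nabla e\|_{L^1(S)}-\eta|S|)$. Thus $\|\nabla e\|_{L^1(S)}\le2\eta|S|$ for large $k$, and we conclude that
\begin{equation}\label{L1}
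\|e\|_{L^1(S)}\to0\quad\text{as } k\to\infty,\ \text{ uniformly in } D .
\end{equation}

Next, let $\Sigma=\partial B(0,t)\setminus B(y,s)$. Choose $\rho<\tau$ so that $|u-u(x)|\le\ep/4$ in $B(x,\rho)\subset S'$ for every $x\in\Sigma$. For large $k$ we have $g_k\le \lambda:=u(x)+\ep/2$ in $B(x,\rho)$, and so $(h-\lambda)_+\le|e|$ there. Proposition \ref{sup} and \eqref{L1} yield $h(x)\le u(x)+\ep$ for large $k$. The lower bound is obtained in the same way. We may therefore fix $k$ so that, for every $D$,
\[
|h-u|\le\ep\quad\text{on }\Sigma,\qquad |h-u|=|g_k-u|\le\ep\quad\text{on }\partial b\setminus B(0,t).
\]
Since $h=u$ on $\partial D$, the comparison principle gives
\[
|h-u|\le\ep\qquad\text{in } D\setminus(B(0,t)\cup b).
\]
In $B(0,t)\setminus b$, the maximum principle bounds $h$ independently of $D$. Letting $D$ exhaust $G$ and using Proposition \ref{compact}, we obtain $v$.
\end{proof}

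\begin{lemma}\label{move}
Let $W$ be a connected open subset of an open set $G$, and let $f\in L^\infty_{\loc}(G)$ vanish in $W$. Let $b$ and $b'$ be closed balls in $W$, and let $u$ solve \eqref{eq} in $G\setminus b$. Then for every $\ep>0$ there is a solution $v$ of \eqref{eq} in $G\setminus b'$ such that $|v-u|\le\ep$ in $G\setminus W$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of points $y\in W$ such that the conclusion holds for all $\ep>0$ and all closed balls $b'\subset W$ centered at $y$. By Lemma \ref{step}, $Y$ contains all points outside $b$ that are sufficiently close to $b$. The same lemma shows that if $y\in Y$ and $\overline B(y,R)\subset W$, then $B(y,R)\subset Y$. Hence $Y$ is nonempty, open and relatively closed in $W$, so that $Y=W$.
\end{proof}

By a \textit{system of balls} we mean a family $\BB$ of pairwise disjoint closed balls in $\Om$ such that each compact subset of $\Om$ meets only finitely many of them. Its union is denoted by $\bigcup\BB$.

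\begin{proposition}\label{push}
Let $E$ be an Arakelyan set, let $K\subset\Om$ be compact or empty, and let $f\in L^\infty_{\loc}(\Om)$ vanish outside $E$. Let $\BB$ be a system of balls, each of which lies in an $\Om$-unbounded component of $\Om\setminus(E\cup K)$. If $h$ solves \eqref{eq} in $\Om\setminus\bigcup\BB$, then for every $\ep>0$ there is a solution $v$ of \eqref{eq} in $\Om$ such that $|v-h|\le\ep$ on $E\cup K$.
\end{proposition}

\begin{proof}
Choose compact sets $K=K_0\subset K_1\subset\dots$ whose interiors exhaust $\Om$, with $\PP(K_j)\subset K_{j+1}$. We construct pairs $(\BB_j,h_j)$ that satisfy the hypotheses of the proposition with $K_j$ in place of $K$, starting from $(\BB,h)$.

Only finitely many balls of $\BB_j$ meet $K_{j+2}$. Let $b$ be one of them, and let $W_0$ be the component of $\Om\setminus(E\cup K_j)$ that contains it. Let $G$ and $W$ be obtained from $\Om$ and $W_0$, respectively, by removing all the other balls of the system.

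The open set $W$ is connected, because a path in $W_0$ meets finitely many of the removed balls and can be diverted along slightly larger spheres. Moreover, $W\not\subset K_{j+2}$. Otherwise every ball of the system in $W_0$ would meet $K_{j+2}$, and $W_0$ would be $\Om$-bounded. By Lemma \ref{move}, we can replace $b$ with a ball in $W\setminus K_{j+2}$, changing the solution by an arbitrarily small amount on $E\cup K_j$.

After finitely many such replacements we obtain $(\BB_{j+1},h_{j+1})$ with
\[
|h_{j+1}-h_j|\le2^{-j-1}\ep\qquad\text{on } E\cup K_j ,
\]
and no ball of $\BB_{j+1}$ meets $E\cup K_{j+2}$. Since $\PP(K_{j+1})\subset K_{j+2}$, each of these balls lies in an $\Om$-unbounded component of $\Om\setminus(E\cup K_{j+1})$. This completes the induction. The functions $h_j$ converge locally uniformly in $\Om$, and their limit is the required solution.
\end{proof}

The next result supplies the system of balls. It involves no topological assumption on $E$.

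\begin{proposition}\label{disc}
Let $E$ be $p$-stable and $f\in L^\infty_{\loc}(\Om)$. Suppose that $u\in C(E)$ solves \eqref{eq} in $E^\circ$. Then for every $\ep>0$ there are a system of balls $\BB$ in $\Om\setminus E$ and a solution $h$ of \eqref{eq} in $\Om\setminus\bigcup\BB$ such that $|h-u|\le\ep$ on $E$.
\end{proposition}

\begin{proof}
We may assume that $E\ne\Om$, and we extend $u$ continuously to $\Om$. Let $\Om_1\Subset\Om_2\Subset\dots$ be smooth connected open sets that exhaust $\Om$, with $\Om_1\not\subset E$. Put $\Om_{0}=\Om_{-1}=\emptyset$ and $\ep_j=(1-2^{-j-1})\ep$.

We shall construct sets $\emptyset=F_0\subset F_1\subset\dots$ and functions $g_j\in W^{1,p}_{\loc}(\Om)$. Each $F_j$ will be a finite union of disjoint closed balls in $\Om_j\setminus E$, and $F_{j+1}$ will be obtained from $F_j$ by adding balls disjoint from $\overline\Om_{j-1}$. The functions will satisfy
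\begin{equation}\label{ind}
\left\{\begin{array}{l}
-\Delta_pg_j=f\quad\text{in } D_j:=E^\circ\cup(\Om_j\setminus F_j),\\[2pt]
|g_j-u|\le\ep_j\quad\text{a.e.\ in }\Om .
\end{array}\right.
\end{equation}
The balls of $\bigcup_jF_j$ then form a system $\BB$. By Proposition \ref{compact}, a subsequence of $\{g_j\}$ converges in $\Om\setminus\bigcup\BB$ to the required solution.

For a locally bounded $g\in W^{1,p}_{\loc}(\Om)$ and an open set $D\subseteq\Om$, let $P_l(g,D)$ be the function in $g+W^{1,p}_0(D\cap\Om_l)$ that solves \eqref{eq} in $D\cap\Om_l$. Suppose that
\begin{equation}\label{Pl}
|P_l(g,D)-u|\le\delta\quad\text{a.e.\ in $\Om$, for all large } l .
\end{equation}
Testing with $\eta^p(P_l(g,D)-g)$, where $\eta$ is a cutoff function, shows that these functions are bounded in $W^{1,p}_{\loc}(\Om)$. A subsequence therefore converges to a function in $W^{1,p}_{\loc}(\Om)$ that solves \eqref{eq} in $D$ and differs from $u$ by at most $\delta$. Thus it suffices to verify \eqref{Pl} at each stage.

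To obtain $g_0$, take $D=E^\circ$ and a smooth $g$ with $|g-u|\le\ep_0$ in $\Om$. Then \eqref{Pl} holds with $\delta=\ep_0$ by Lemma \ref{comp}.

Suppose now that $F_j$ and $g=g_j$ are given. By Vitali's covering theorem, the open set $\Om_{j+1}\setminus(\overline\Om_{j-1}\cup E\cup F_j)$ contains disjoint closed balls $b_1,b_2,\dots$ that cover almost all of it. (If this set is empty, no balls are added.) For $k\ge1$ and $l\ge j+3$, put
\begin{gather*}
D^k=E^\circ\cup\big(\Om_{j+1}\setminus(F_j\cup b_1\cup\dots\cup b_k)\big),\\
w=P_l(g,D^k),\qquad e=w-g,\qquad U=\Om_{j+3}.
\end{gather*}
We claim that
\begin{equation}\label{L1b}
\|e\|_{L^1(U)}\to0\quad\text{as }k\to\infty,\ \text{ uniformly in } l .
\end{equation}

Choose $\zeta\in C_0^\infty(\Om_{j+2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $\Om_{j+1}$. Then $(1-\zeta)e\in W^{1,p}_0(E^\circ\cap\Om_l)$, and the equations for $w$ and $g$ give
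\begin{equation}\label{energy}
\int_\Om\EE(\nabla g,\nabla e)\,dx=\Lambda(e):=\int_U\big[f\zeta e-a(\nabla g)\cdot\nabla(\zeta e)\big]\,dx .
\end{equation}
The functional $\Lambda$ is linear and bounded on $W^{1,p}(U)$. The function $e$ vanishes on a fixed ball in $U$, namely the first ball chosen at the stage $j=0$. Hence \eqref{coer}, \eqref{energy} and Poincar\'e's inequality show that $e$ is bounded in $W^{1,p}(U)$, uniformly in $k$ and $l$.

Let $e_\infty$ be a weak limit in $W^{1,p}(U)$ along a sequence of pairs $(k,l)$ with $k\to\infty$. It vanishes a.e.\ on $F_j$, on each $b_i$, and on $U\setminus(\Om_{j+1}\cup E)$. Thus it vanishes a.e.\ in $(U\setminus\overline\Om_{j-1})\setminus E$. By \eqref{locstab}, it vanishes q.e.\ in $(U\setminus\overline\Om_{j-1})\setminus E^\circ$. It also vanishes q.e.\ on the balls of $F_j$.

These two sets cover $U\setminus D_j$. Therefore $\zeta e_\infty\in W^{1,p}_0(D_j)$, and $\Lambda(e_\infty)=0$ by \eqref{ind}. It follows from \eqref{energy} that $\nabla e\to0$ in measure on $U$ along the sequence, and hence in $L^1(U)$. Poincar\'e's inequality now gives \eqref{L1b}.

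Let $\theta=(\ep_{j+1}-\ep_j)/4$. Choose $\rho$ so small that, for every $x\in\overline\Om_{j+2}$, we have $B(x,\rho)\subset U$ and $|u-u(x)|\le\theta$ in $B(x,\rho)$, and the last term in \eqref{supest} is at most $\theta$. In this ball,
\[
g\le \lambda:=u(x)+\ep_j+\theta\qquad\text{and}\qquad(w-\lambda)_+\le|e| .
\]
By Proposition \ref{sup} and \eqref{L1b}, for large $k$ and all $l$ we have $w\le \lambda+2\theta\le u+\ep_{j+1}$ a.e.\ in $B(x,\rho/2)$. Together with the corresponding lower bound, this gives $|w-u|\le\ep_{j+1}$ a.e.\ in $\Om_{j+2}$. We fix such a $k$.

The function $\tilde g=\zeta w+(1-\zeta)g$ satisfies $|\tilde g-u|\le\ep_{j+1}$ a.e.\ in $\Om$, and
\[
w-\tilde g=(1-\zeta)e\in W^{1,p}_0(E^\circ\cap\Om_l).
\]
Lemma \ref{comp}, applied in $E^\circ\cap\Om_l$, shows that $|w-u|\le\ep_{j+1}$ a.e.\ in $\Om$. This is \eqref{Pl} with $D=D^k$ and $\delta=\ep_{j+1}$. We set $F_{j+1}=F_j\cup b_1\cup\dots\cup b_k$, and the induction is complete.
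\end{proof}

Combining Proposition \ref{disc} with Proposition \ref{push} for $K=\emptyset$, we arrive at the following approximation theorem.

\begin{theorem}\label{rhs}
Let $E$ be a $p$-stable Arakelyan set in $\Om$, and let $f\in L^\infty_{\loc}(\Om)$ vanish outside $E$. Suppose that $u\in C(E)$ solves \eqref{eq} in $E^\circ$. Then for every $\ep>0$ there is a solution $v$ of \eqref{eq} in $\Om$ such that $|v-u|\le\ep$ on $E$.
\end{theorem}

\section{Uniform and tangential approximation by $p$-harmonic functions}\label{main}

We now turn to the homogeneous equation \eqref{pL}, for which we give necessary and sufficient conditions. We write $H(E)$ for the class of functions that are $p$-harmonic in a neighborhood of $E$, and $A(E)$ for the class of functions that are continuous on $E$ and $p$-harmonic in $E^\circ$. In particular, $H(\Om)$ consists of all $p$-harmonic functions in $\Om$.

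\begin{theorem}\label{near}
Let $E$ be a full, relatively closed subset of $\Om$. Then the following are equivalent:

\noindent {\rm (i)} every $u\in H(E)$ is a uniform limit on $E$ of functions in $H(\Om)$;

\noindent {\rm (ii)} for every $u\in H(E)$ there is $v\in H(\Om)$ such that $v-u$ is bounded on $E$;

\noindent {\rm (iii)} $E$ is an Arakelyan set, that is, $\Om^*\setminus E$ is locally connected.
\end{theorem}

\begin{proof}
Suppose that (iii) holds, and let $u$ be $p$-harmonic in an open set $N\supset E$. Choose a union $E'$ of closed dyadic cubes, locally finite in $\Om$, with $E\subseteq E'\subseteq N\cap\Om$. This set is $p$-stable, and $u\in A(E')$. We apply Proposition \ref{disc} to $E'$, and then Proposition \ref{push} to $E$ with $K=\emptyset$. This proves (i), and (i) clearly implies (ii).

It remains to show that (ii) fails if $\PP(K)$ is $\Om$-unbounded for some compact set $K$. Fix a compact set $K'\subset\Om$ that contains $K$ in its interior. If $V$ is an $\Om$-bounded component of $\Om\setminus(E\cup K)$, then $\partial V\subset E\cup K$. Since $E$ is full, $\partial V$ meets $K$, and so $V$ meets $K'$.

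We construct inductively distinct components $V_1,V_2,\dots$ of this kind, compact sets $F_j\subset\Om$, and solutions of
\[
-\Delta_pu_j=f_j\qquad\text{in }\Om .
\]
Here $f_j\ge0$ is bounded and has compact support in $V_1\cup\dots\cup V_j$. We start with $u_0=0$, $f_0=0$ and $F_0=\emptyset$.

Let $L_j$ be a full compact set with smooth boundary whose interior contains $K'$, $F_{j-1}$ and $\overline V_1,\dots,\overline V_{j-1}$. We take these sets so large that they exhaust $\Om$. Choose a component $V_j\not\subset L_j$ and a point $x_j\in V_j\cap K'$. Following a path in $V_j$ from $x_j$ until it first meets $\partial L_j$, we find a path $\gamma\subset V_j\cap L_j$ that joins $x_j$ to a point $q\in\partial L_j$. Let $Q$ be an open ball with $\overline Q\subset V_j$ and $\overline Q\cap L_j=\{q\}$.

The function $w=u_{j-1}$ is $p$-harmonic in $Q$. Put $\theta=w$ if $w$ is not constant in $Q$, and let $\theta$ be a nonconstant affine function otherwise. Choose $z,z_j\in Q$ so that $\theta$ decreases strictly along the segment $[z,z_j]$ and
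\[
\sigma=[q,z]\cup[z,z_j]
\]
is a simple arc. Fix $\alpha$ with $\theta(z_j)<\alpha<\theta(z)$. Let $N\Subset Q$ be an open set that contains $[z,z_j]\cap\{\theta\le\alpha\}$ and whose closure does not meet $[q,z]$.

A slit does not disconnect a domain, so the compact set $L_j\cup\sigma$ is full. It is disjoint from the compact set $\partial N\cap\{\theta\le\alpha\}$. Hence there is a full finite union of closed dyadic cubes $F_j\subset\Om$ such that
\[
L_j\cup\sigma\subset F_j^\circ,\qquad \theta>\alpha\ \text{ on } F_j\cap\partial N .
\]
With $\kappa=2+p'$ and a constant $M>0$ to be chosen, define on $F_j$
\[
u^*=\begin{cases}w-M(\alpha-\theta)_+^{\kappa}&\text{in } F_j\cap N,\\ w&\text{in } F_j\setminus N.\end{cases}
\]
The two expressions agree near $F_j\cap\partial N$.

We claim that $-\Delta_pu^*$ is bounded and nonnegative in $F_j^\circ\cap N$. If $\theta=w$, then $u^*=\Phi(w)$ with $\Phi\in C^2$ concave and $\Phi'\ge1$, and
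\[
-\Delta_pu^*=-(p-1)\,\Phi'(w)^{p-2}\,\Phi''(w)\,|\nabla w|^p .
\]
If $w$ is constant in $Q$, then $-\Delta_pu^*$ is a positive multiple of $(\alpha-\theta)_+^{(\kappa-1)(p-1)-1}$, where the exponent is positive. This proves the claim. Thus $-\Delta_pu^*=f_j$ in $F_j^\circ$, where $f_j-f_{j-1}$ is bounded, nonnegative, and supported in $F_j\cap\overline N\subset V_j\setminus L_j$.

Let $W_j$ be the component of $V_j\cap F_j^\circ$ that contains $\gamma\cup\sigma$. By Harnack's inequality, there is $c_j>0$ such that $\phi(x_j)\ge c_j\phi(z_j)$ for all nonnegative $p$-harmonic functions $\phi$ in $W_j$. Put $m_j=1+\max_{F_j}w$. Neither $c_j$ nor $m_j$ depends on $M$, and we choose $M$ so that
\begin{equation}\label{M}
c_j\,M\,(\alpha-\theta(z_j))^\kappa\ge m_j+j .
\end{equation}
Theorem \ref{rhs}, applied to the set $F_j$, gives a solution of $-\Delta_pu_j=f_j$ in $\Om$ with $|u_j-u^*|\le2^{-j}$ on $F_j$. This completes the inductive step.

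Since $|u_j-u_{j-1}|\le2^{-j}$ on $L_j$, the sequence $\{u_j\}$ converges locally uniformly to a function $u$. It solves $-\Delta_pu=f$ in $\Om$, where $f=\lim f_j\ge0$ is locally bounded and has its support in $\bigcup_jV_j$. Hence $u\in H(E)$, and $u$ is a supersolution in $\Om$. For each $j$, the function $u^*$ of the $j$-th step satisfies $|u-u^*|\le1$ on $F_j$. Therefore
\begin{equation}\label{bounds}
u\le m_j\ \text{ in } W_j,\qquad u(z_j)\le m_j-M(\alpha-\theta(z_j))^\kappa .
\end{equation}

Suppose that $v\in H(\Om)$ and $v-u$ is bounded on $E$. Then $v\le u+C$ on $E\cup K$ for some constant $C$. By the comparison principle, $v\le u+C$ in every $V_j$. By \eqref{bounds}, the function $\phi=m_j+C-v$ is nonnegative in $W_j$, and $\phi(z_j)\ge M(\alpha-\theta(z_j))^\kappa$. Hence \eqref{M} gives $\phi(x_j)\ge m_j+j$, that is,
\[
v(x_j)\le C-j\qquad\text{for all } j .
\]
This is impossible, since all $x_j$ lie in the compact set $K'$.
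\end{proof}

Our next result is the analogue of Arakelyan's theorem.

\begin{theorem}\label{arak}
Let $E$ be a full, relatively closed subset of $\Om$. Then every $u\in A(E)$ is a uniform limit on $E$ of functions in $H(\Om)$ if and only if $E$ is a $p$-stable Arakelyan set.
\end{theorem}

\begin{proof}
Sufficiency is the case $f=0$ of Theorem \ref{rhs}. Conversely, suppose that the approximation property holds. Then $E$ is an Arakelyan set by Theorem \ref{near}.

Assume that $E$ is not $p$-stable. Then $p\le n$ and $E\ne\Om$. There are a function $\varphi\in W^{1,p}(\R^n)$ with compact support in $\Om$ and a compact set $Z\subset\partial E$ of positive capacity such that
\[
0\le\varphi\le1,\qquad\varphi=0\ \text{ outside } E,\qquad\varphi>0\ \text{ on } Z .
\]
The set $Z$ carries a nonzero positive measure $\mu_0\in W^{-1,p'}(\R^n)$. For a measure $\mu$, let
\[
{\bf W}\mu(x,r)=\int_0^r\left(\frac{\mu(B(x,t))}{t^{n-p}}\right)^{\frac1{p-1}}\frac{dt}t
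\]
be its truncated Wolff potential. By Wolff's inequality \cite{HW}, we have $\int{\bf W}\mu_0(x,1)\,d\mu_0<\infty$. By Egorov's theorem, ${\bf W}\mu_0(\cdot,r)\to0$ as $r\to0$, uniformly on some compact set $Z'\subseteq Z$ with $\mu_0(Z')>0$.

Let $\mu$ be the restriction of $\mu_0$ to $Z'$. If $x\in\R^n$ and $x'$ is a nearest point of $Z'$, then $\mu(B(x,t))\le\mu_0(B(x',2t))$ for all $t>0$. Hence
\begin{equation}\label{wolff}
\lim_{r\to0}\ \sup_{x\in\R^n}{\bf W}\mu(x,r)=0 .
\end{equation}

Fix a closed ball $b\subset\Om\setminus E$. Let $u$ minimize $\frac1p\int_{\R^n}|\nabla u|^p\,dx-\int u\,d\mu$ among all functions in $W^{1,p}_{\loc}(\R^n)$ that vanish on $b$ and have gradient in $L^p(\R^n)$. Then $-\Delta_pu=\mu$ in $\R^n\setminus b$. A supersolution whose Riesz measure satisfies \eqref{wolff} is continuous, by \cite[Theorem 4.20]{KM}. Since $\mu$ is supported in $\partial E$, it follows that $u\in A(E)$.

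Let $v_k\in H(\Om)$ satisfy $\delta_k=\sup_E|v_k-u|\to0$. We test the equations for $v_k$ and $u$ with $\varphi^p(v_k-u)$. Since $\varphi$ and $\nabla\varphi$ vanish a.e.\ outside $E$, we obtain
\begin{align*}
\int\EE\big(\varphi\nabla u,\varphi\nabla(v_k-u)\big)\,dx&\le\delta_k\,\mu(Z)\\
&\quad+p\,\delta_k\int\big(|\varphi\nabla v_k|^{p-1}+|\varphi\nabla u|^{p-1}\big)|\nabla\varphi|\,dx .
\end{align*}
By \eqref{coer}, the sequence $\{\varphi\nabla v_k\}$ is bounded in $L^p$. Thus the left-hand side tends to zero, and $\varphi\nabla v_k\to\varphi\nabla u$ in measure. It follows that $a(\varphi\nabla v_k)\to a(\varphi\nabla u)$ weakly in $L^{p'}$. Testing both equations with $\varphi^p$, we find
\[
\int\varphi^p\,d\mu=p\int a(\varphi\nabla u)\cdot\nabla\varphi\,dx=\lim_{k\to\infty}p\int a(\varphi\nabla v_k)\cdot\nabla\varphi\,dx=0 .
\]
This contradicts the fact that $\varphi>0$ on $Z$.
\end{proof}

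On sets without interior, the uniform error can be replaced with an arbitrary one, as in Carleman's theorem.

\begin{theorem}\label{carl}
Let $E$ be a full, relatively closed subset of $\Om$. Then the following are equivalent:

\noindent {\rm (i)} for every $u\in C(E)$ and every continuous $\ep\colon E\to(0,\infty)$ there is $v\in H(\Om)$ such that $|v(x)-u(x)|<\ep(x)$ for all $x\in E$;

\noindent {\rm (ii)} every $u\in C(E)$ is a uniform limit on $E$ of functions in $H(\Om)$;

\noindent {\rm (iii)} $E$ is a $p$-stable Arakelyan set with empty interior.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Uniform limits of $p$-harmonic functions are $p$-harmonic, so (ii) forces $E^\circ=\emptyset$. Hence (ii) implies (iii) by Theorem \ref{arak}.

Suppose that (iii) holds, and extend $u$ continuously to $\Om$. Exhaust $\Om$ by compact sets $L_j$ with smooth boundary such that $L_j\cup\PP(L_j)\subset L_{j+1}^\circ$.

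Each set $E\cup L_j$ has its interior in $L_j$, and it is $p$-stable. Indeed, a Sobolev function that vanishes a.e.\ in $\Om\setminus(E\cup L_j)$ vanishes q.e.\ in $\Om\setminus L_j$ by \eqref{locstab}, and hence also q.e.\ on $\partial L_j$.

Choose $\delta_j>0$ so that $\sum_{i\ge j}\delta_i<\ep$ on $E\cap L_{j+3}$ for all $j\ge0$. By Theorem \ref{arak}, there is $v_0\in H(\Om)$ with $|v_0-u|\le\delta_0$ on $E$. Given $v_{j-1}$, choose $\chi_j\in C_0^\infty(L_{j+2}^\circ)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $L_{j+1}$. Then
\[
u_j=\chi_jv_{j-1}+(1-\chi_j)u
\]
belongs to $A(E\cup L_{j+1})$. We apply Proposition \ref{disc} to the set $E\cup L_{j+1}$. The resulting balls lie in $\Om$-unbounded components of $\Om\setminus(E\cup L_j)$. Proposition \ref{push} with $K=L_j$ therefore gives $v_j\in H(\Om)$ such that $|v_j-u_j|\le\delta_j$ on $E\cup L_j$. Thus
\[
|v_j-v_{j-1}|\le\delta_j\ \text{ on } L_j,\qquad|v_j-u|\le\chi_j\,|v_{j-1}-u|+\delta_j\ \text{ on } E .
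\]
By the first inequality, $\{v_j\}$ converges locally uniformly to some $v\in H(\Om)$. By the second, $|v-u|\le\sum_{i\ge0}\delta_i$ on $E$, and $|v-u|\le\sum_{i\ge j}\delta_i$ on $E\setminus L_{j+2}$ for $j\ge1$. This proves (i).
\end{proof}

We conclude with two applications whose counterparts for $p=2$ are classical (see \cite{Ga2}). The first shows that a nonconstant entire solution can be bounded outside an arbitrarily thin set.

\begin{corollary}
Let $\delta$ be a positive continuous function on $[0,\infty)$, and let
\[
T=\{(t,x')\in\R\times\R^{n-1}\colon\ t>0,\ |x'|<\delta(t)\}.
\]
Then there is a nonconstant $p$-harmonic function $v$ in $\R^n$ with $|v|\le1$ outside $T$.
\end{corollary}

\begin{proof}
Fix $x_0\in T$ and put $E=(\R^n\setminus T)\cup\{x_0\}$. For every $R>0$, the set $T\cap\{t>R\}$ is connected and unbounded, while $T\cap\{t\le R\}$ is bounded. Hence $E$ is an Arakelyan set. We apply Theorem \ref{near} to the function that equals $0$ near $\R^n\setminus T$ and $3$ near $x_0$.
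\end{proof}

\begin{corollary}
For every continuous function $\psi$ on $\partial\R^n_+$, with no restriction on its growth, there is $u\in C(\overline{\R^n_+})$ that is $p$-harmonic in $\R^n_+$ and equals $\psi$ on $\partial\R^n_+$.
\end{corollary}

\begin{proof}
The hyperplane $\partial\R^n_+$ is a $p$-stable Arakelyan set in $\R^n$. Thus there is $v\in H(\R^n)$ with $|v-\psi|\le1$ on it. Put $g(x)=v(x)+(\psi-v)(x',0)$ for $x=(x',x_n)$, and let $u_R$ solve the Dirichlet problem in $B(0,R)\cap\R^n_+$ with boundary values $g$. By comparison, $|u_R-v|\le1$. The functions $u_R$ are therefore locally uniformly bounded, and the boundary estimates of \cite[Chapter 6]{HKM} show that they are locally equicontinuous up to $\partial\R^n_+$. A subsequence converges to the required solution.
\end{proof}

\begin{remark}
Suppose that $E$ is not full, and let $\widehat E$ be its union with the $\Om$-bounded components of $\Om\setminus E$. If $\widehat E$ is a $p$-stable Arakelyan set, then Theorem \ref{arak} and the comparison principle show that the uniform limits on $E$ of functions in $H(\Om)$ are exactly the restrictions of functions in $A(\widehat E)$. For $p=2$, Gardiner \cite{Ga1} determined when these limits include all of $H(E)$ or of $A(E)$, and tangential approximation on sets with interior was characterized in \cite{GG}. We have not treated these two questions for $p\ne2$.
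\end{remark}

\end{document}
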